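\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Digits of $S$-Units in a Varying Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a finite set of primes and $N$ a positive integer whose prime factors lie in $S$. For any base $b$ not dividing $N$, we prove that the sum of the digits of $N$ is $\gg_S \log n/\log\log n$, where $n = \lfloor \log N/\log b \rfloor \geq 3$ and the constant does not depend on $b$. This extends results of Stewart \cite{Ste80} and Bugeaud--Kaneko \cite{BK18}, in which the base is fixed. It answers a question of Bugeaud on smooth numbers with few digits, in the form where the base may vary and the digits are summed. We also make the theorem of Senge--Straus and Stewart uniform in one of its two bases.
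\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $b \geq 2$ be an integer and let $\sigma_b(N)$ be the sum of the digits of a positive integer $N$ in base $b$. Let $S$ be a finite set of primes, and call $N$ an $S$-unit if all of its prime factors lie in $S$. Senge and Straus \cite{SS73} showed that $\sigma_a(N) + \sigma_b(N) \to \infty$ when $a$ and $b$ are multiplicatively independent, and Stewart \cite{Ste80} gave the rate $\log\log N/\log\log\log N$. Bugeaud \cite{Bug18} asked whether there are arbitrarily large integers having only small prime factors and, in some base, only a few nonzero digits. For a base chosen in advance the answer is no. Indeed, Bugeaud and Kaneko \cite{BK18} proved that an $S$-unit $N > N_0(b,S,\epsilon)$ which is not divisible by $b$ has more than $(1-\epsilon)\log\log N/\log\log\log N$ nonzero digits.
\par
Here we let the base vary with $N$. The size of the digits must then be taken into account, as every $N$ has at most three digits in base $\lfloor N^{1/3} \rfloor + 1$, and so we work with their sum. The known arguments lose a power of $\log b$ that grows with the number $k$ of nonzero digits. For instance, \cite[Lemma 3.1]{BK18} assumes that $\log N/\log b \geq 2(8\log b/\log 2)^k$. Our first theorem removes the base from the estimate.

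\begin{theorem} \label{IntroTheorem1}
Let $S$ be a finite set of primes. There is an effective constant $c_1 = c_1(S) > 0$ with the following property. If $b \geq 2$, if $N$ is an $S$-unit not divisible by $b$, and if $n = \lfloor \log N/\log b \rfloor \geq 3$, then
$$\sigma_b(N) \geq c_1 \frac{\log n}{\log\log n}.$$
\end{theorem}

For fixed $b$, this has the same order of magnitude as the bounds of Stewart and Bugeaud--Kaneko. We deduce it from an estimate with an absolute constant, which also allows negative digits. We call $f \in \bb{Z}[X]$ an \emph{expansion} of a positive integer $N$ in base $b$ if $f(b) = N$, and if the coefficients of $f$ either all lie in $[0,b)$ or all lie in $(-b/2,b/2)$.

\begin{theorem} \label{IntroTheorem2}
Let $f$ be an expansion of $N$ in base $b$, of degree $n \geq 1$ and with $f(0) \neq 0$. Suppose that $f$ has $k$ nonzero coefficients and that $D$ is the largest of their absolute values. If $N$ is a product of powers of $s$ integers from $[2,P]$, then
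$$n \leq (2ks)^{c_2 k s^2} (\log 8P)^{2k(s+1)} (\log 8D)^{4k},$$
where $c_2$ is an effective absolute constant.
\end{theorem}

For the usual expansion we have $k, D \leq \sigma_b(N)$. Theorem \ref{IntroTheorem2} thus gives $\log n \ll_S \sigma_b(N) \log(2\sigma_b(N))$, which implies Theorem \ref{IntroTheorem1}. Once the degree is bounded, the theory of $S$-unit equations bounds the base as well. This gives an answer to Bugeaud's question in which $b$ does not appear at all.

\begin{theorem} \label{IntroTheorem3}
Let $f$ be an expansion of $N \geq 16$ in any base. Assume that $f(0) \neq 0$ and that $f$ has at least two distinct complex roots. Let $\sigma$ be the sum of the absolute values of the coefficients of $f$, let $s$ be the number of distinct prime factors of $N$, and let $P$ be the largest one. Then
$$\log\log\log N \leq c_3\, \sigma s^2 \log(\sigma P) \quad \text{and} \quad \max\{\sigma,P\} \geq c_4 (\log\log\log N)^{1/3},$$
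where $c_3, c_4 > 0$ are effective absolute constants.
\end{theorem}

The condition on the roots is necessary, since $4^j$ is written as $121$ in base $2^j - 1$ for every $j \geq 2$. As an example of Theorem \ref{IntroTheorem3}, the greatest prime factor of $N = x^n - x^m + 1$ is $\gg (\log\log\log N)^{1/2}$ for large $N$, uniformly in $x \geq 3$ and $n > m \geq 1$. We next turn to two bases.

\begin{theorem} \label{IntroTheorem4}
Let $a,b \geq 2$ be multiplicatively independent integers. Suppose that $N$ has expansions in base $a$ and in base $b$ with $k$ nonzero coefficients in total. Let $n$ be the degree of the expansion in base $b$, and $D$ the largest absolute value of its coefficients. Then
$$n \leq (2k)^{c_5 k^3} (\log 8a \cdot \log 8D)^{2k^2},$$
where $c_5$ is an effective absolute constant.
\end{theorem}

In particular, $\sigma_a(N) + \sigma_b(N) \leq k$ implies that $N < b^{C}$ with $\log C \ll_a k^3 \log k$. The example $b = a^j + 1$, $N = b^2$ shows that a power of $b$ is the right shape for such a bound.
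\par
All of these results come from the following estimate for linear forms in logarithms. In it, each number $\alpha_j$ has its own weight $w_j$, which measures how close it is to $1$. We write $h$ for the logarithmic height.

\begin{theorem} \label{LinearForms}
Let $d \geq 1$ and let $\alpha_0,\ldots,\alpha_d$ be positive rational numbers. Let $A_j \geq h(\alpha_j)$ for $0 \leq j \leq d$, and let $w_1,\ldots,w_d$ be real numbers such that
$$1 \leq w_j \leq \min\{A_0,A_j\} \quad \text{and} \quad |\log \alpha_j| \leq \min\{A_0,A_j\}\, e^{1-w_j}.$$
Let $n \geq 1$ and $r_1,\ldots,r_d \in [-n,n]$ be integers for which
$$\Lambda = n \log \alpha_0 - r_1 \log \alpha_1 - \cdots - r_d \log \alpha_d$$
is nonzero. Then for an effective absolute constant $c_6 \geq 1$, we have
$$\log |\Lambda| \geq -(2d \log 3n)^{c_6 d^2} A_0 \prod_{j=1}^{d} \frac{A_j}{w_j}.$$
\end{theorem}

\subsection{Related Results}
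The theorem of Senge and Straus is ineffective. Stewart \cite{Ste80} made it effective by truncating the two expansions at a long run of zeros and applying Baker's theory, and we use his truncation argument in Sections \ref{sec: OneBase} and \ref{sec: TwoBases}. For $S$-units in a fixed base, Bugeaud \cite{Bug18} obtained a qualitative result from the Subspace Theorem, and an effective one for three nonzero digits. Bugeaud--Kaneko \cite{BK18} treated any number of digits with $p$-adic linear forms in logarithms. When the base is fixed, their dependence on the number of primes is better than ours.
\par
In the other direction, one may fix the polynomial $f$ and let the base vary. It is classical that the greatest prime factor of $f(x)$ tends to infinity if $f$ has two distinct roots, and effective bounds can be found in \cite{ST86, GY06}. For binomials $ux^n + v$ it is also known that $x$ and $n$ may vary together, see \cite{ST86}. Theorem \ref{IntroTheorem3} allows this for any number of terms.
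\par
When $k$ and $S$ are fixed, a bound on $n$ is predicted by the many-term versions of the $abc$ conjecture \cite{BB94, Voj98}, even with no restriction on $D$. Our method does not remove the dependence on $D$. A proof of Vojta's conjecture has recently been announced by OpenAI, see the account in \cite{HJ26}. That conjecture concerns a fixed variety, so it does not by itself give a rate of growth in $k$ or in $s$. We make no use of it.
\par
Shorey \cite{Sho74} found that Baker's bounds improve when the numbers $\alpha_j$ are close to $1$. In later estimates such as \cite{LMN95, Wal00}, the improvement is governed by one parameter $E$ common to all of the logarithms. It is therefore lost when a number such as $2$ is present, as it is in our applications. Our proof of Theorem \ref{LinearForms} is a weighted form of Schneider's method in several variables, as presented by Waldschmidt \cite{Wal00}. It uses the interpolation determinants of Laurent \cite{Lau94}, the binomial polynomials of Fel'dman, and the zero estimate of Philippon \cite{Phi86}. The idea of choosing an extremal subgroup at the start goes back to Philippon--Waldschmidt \cite{PW88}.

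\subsection{Proof sketch}
Consider the equation $b^n + b^{n-1} + 1 = 2^m$. If we write $m = qn + r$ with $0 \leq r < n$, then
$$\Lambda = n \log (b/2^q) - r \log 2 + \log(1 + 1/b)$$
has size about $b^{-n}$. Two of the three numbers have height about $\log b$. Matveev's theorem \cite{Mat00} then gives $\log|\Lambda| \gg -(\log b)^2 \log n$, and so only $n \ll \log b \log n$. In Theorem \ref{LinearForms}, we may give $1 + 1/b$ a weight of about $\log b$. This cancels its height, and we find that $n$ is bounded.
\par
To prove Theorem \ref{LinearForms}, we attach to each $u \in \bb{Z}^{d+1}$ the point with coordinates
$$x_j = u_j + \frac{r_j}{n} u_0 \quad (1 \leq j \leq d), \qquad y = \alpha_0^{u_0} \cdots \alpha_d^{u_d}.$$
If $\Lambda$ is small, these points lie close to the graph of $\alpha_1^{x_1} \cdots \alpha_d^{x_d}$. There are about $H^{d+1}/(A_0 \cdots A_d)$ vectors $u$ with $|u_j| \leq H/A_j$ for all $j$. On the corresponding points, the function $\alpha_j^{x_j}$ agrees up to an error $e^{-H}$ with its Taylor polynomial of degree $O(H/w_j)$. The polynomials needed for the approximation thus form a space of dimension about $H^d/(w_1 \cdots w_d)$. The points outnumber this dimension as soon as $H$ is somewhat larger than $A_0 \prod A_j/w_j$. A nonzero rational determinant built from them is then too small to exist.
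\par
We do not assume that the $\alpha_j$ are multiplicatively independent. Eliminating a relation between them would enlarge the coefficients by an amount depending on the heights, and this would bring the base back into our bounds. We instead count the relations directly, in Lemma \ref{Relations}.

\section{Background and Notations} \label{sec: Background}
We let $h$ denote the absolute logarithmic Weil height, so that $h(p/q) = \log\max\{|p|,|q|\}$ for a fraction in lowest terms. We will use the inequalities
$$h(xy) \leq h(x) + h(y), \qquad h(x+y) \leq h(x) + h(y) + \log 2.$$
If $p > q \geq 1$ are integers, then $\log(p/q) \geq 1/p$. Hence every positive rational number $y \neq 1$ satisfies
\begin{equation} \label{eq: Liouville}
|\log y| \geq e^{-h(y)}.
\end{equation}
Implied constants are effective, and are absolute unless a subscript says otherwise.
\par
We need the following case of Philippon's zero estimate.

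\begin{theorem} \label{ZeroEstimate}
Let $G = \bb{C}^m \times \bb{C}^*$ with $m \geq 1$, and let $\Sigma$ be a finite subset of $G$ containing the identity. Let $K_1,\ldots,K_m,L$ be positive integers. Suppose that a nonzero polynomial $\Phi \in \bb{C}[X_1,\ldots,X_m,Y]$, of degree at most $K_j$ in $X_j$ and at most $L$ in $Y$, vanishes at every product of $m+1$ elements of $\Sigma$. Then there are a subspace $V' \subseteq \bb{C}^m$ and a subgroup $G' \neq G$, equal to $V' \times \{1\}$ or to $V' \times \bb{C}^*$, such that
$$|\Sigma G'/G'| \prod_{j \in J} K_j \leq (m+1)!\, L \prod_{j=1}^{m} K_j$$
whenever $(X_j)_{j \in J}$ is a system of coordinates on $V'$.
\end{theorem}

\begin{proof}
We apply \cite[Th\'eor\`eme 2.1]{Phi86} without multiplicities, with $G$ embedded in $(\bb{P}^1)^{m+1}$. It gives a connected algebraic subgroup $G' \neq G$ with
$$|\Sigma G'/G'| \cdot \mathcal{H}(G') \leq \mathcal{H}(G) = (m+1)!\, L K_1 \cdots K_m,$$
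where $\mathcal{H}$ is the multihomogeneous degree evaluated at $(K_1,\ldots,K_m,L)$. Every connected algebraic subgroup of $G$ has one of the two stated forms. The polynomial $\mathcal{H}(G')$ has nonnegative integer coefficients. It contains the monomial $\prod_{j \in J} K_j$ in the first case, and $L \prod_{j \in J} K_j$ in the second.
\end{proof}

For Theorem \ref{IntroTheorem3}, we also need a weak form of the effective bounds for $S$-unit equations.

\begin{theorem} \label{UnitEquation}
Let $F$ be a number field of degree $m$ and discriminant $\Delta_F$, and let $M \geq 2$. Suppose that $x,y \in F^*$ are units at every finite place of residue characteristic greater than $M$, and that $x + y = \eta \neq 0$. Then for an effective absolute constant $c_7$,
$$h(x) \leq (2mM)^{c_7 mM} |\Delta_F|^{c_7} \max\{1,h(\eta)\}.$$
\end{theorem}

\begin{proof}
This follows from \cite[Theorem 1]{GY06}, applied to $x/\eta + y/\eta = 1$. There are at most $2mM$ places involved, and the finite ones have norm at most $M^m$. The corresponding $S$-regulator is at most $h_F R_F (2m \log M)^{mM}$. Finally, the class number $h_F$ and the regulator $R_F$ satisfy $h_F R_F \leq |\Delta_F|^{1/2} \max\{1,\log|\Delta_F|\}^{m-1}$. For the last two estimates, see \cite[Chapter 1]{EG15}.
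\end{proof}

The next lemma removes the factors of $\log 3n$ from our bounds.

\begin{lemma} \label{RemoveLog}
Let $x, C, M \geq 1$. If $x \leq C (\log x)^M$, then $x \leq C^2 (2M)^{2M}$.
\end{lemma}

\begin{proof}
We have $\log x \leq 2M x^{1/(2M)}$, and so $x \leq C (2M)^M x^{1/2}$.
\end{proof}

\section{Reduction Steps} \label{sec: Reduction}
In this section we begin the proof of Theorem \ref{LinearForms}. We fix the parameters, and then pass to a subspace of $\bb{C}^d$ on which Theorem \ref{ZeroEstimate} can be applied.
\par
We number the $\alpha_j$ so that $w_1 \leq \cdots \leq w_d$, and we put $\Omega = \prod_{j=1}^d A_j/w_j \geq 1$. Define the positive integers
\begin{align*}
\tau &= \lfloor 2d \log 6n \rfloor + 6d + 11, & H &= \left\lceil Q^{d+1} \left(2(d+1)^2 L\right)^d A_0 \Omega \right\rceil, \\
L &= 2 \left(d(\tau+2)\right)^d, & K &= (d+1)^2 L H, \\
Q &= 2^{d+2} (d+1)!\, L, & K_j &= \lceil K/w_j \rceil \quad (1 \leq j \leq d).
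\end{align*}
Since $w_j \leq A_0 \leq H \leq K$, we have
\begin{equation} \label{eq: Degrees}
K/w_j \leq K_j \leq \min\{K, 2K/w_j\}.
\end{equation}
Both $L$ and $Q$ are at most $(2d \log 3n)^{O(d)}$, and so $\tau K \leq (2d \log 3n)^{O(d^2)} A_0 \Omega$. Theorem \ref{LinearForms} is therefore a consequence of the following.

\begin{theorem} \label{TheoremReduced}
Under the hypotheses of Theorem \ref{LinearForms}, we have $|\Lambda| > e^{-\tau K}$.
\end{theorem}

Put $\beta_j = r_j/n \in [-1,1]$. For $u = (u_0,\ldots,u_d) \in \bb{Z}^{d+1}$, we set
$$x(u) = (u_j + \beta_j u_0)_{1 \leq j \leq d} \in \bb{Q}^d, \qquad y(u) = \prod_{j=0}^{d} \alpha_j^{u_j}.$$
Both maps are homomorphisms, and
\begin{equation} \label{eq: Graph}
\log y(u) = \sum_{j=1}^{d} x_j(u) \log \alpha_j + \frac{u_0}{n} \Lambda.
\end{equation}
Let $B$ be the set of $u \in \bb{Z}^{d+1}$ such that $|u_j| \leq H/A_j$ for $0 \leq j \leq d$.

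\begin{lemma} \label{Cosets}
Each coset of a subgroup $\Gamma$ of $\bb{Z}^{d+1}$ contains at most $2^{d+1} |\Gamma \cap B|$ points of $B$.
\end{lemma}

\begin{proof}
Split $B$ into $2^{d+1}$ parts according to the signs of the coordinates. Two points in the same part and the same coset differ by an element of $\Gamma \cap B$.
\end{proof}

Let $X_1,\ldots,X_d$ be the coordinates on $\bb{C}^d$, and let $V \subseteq \bb{C}^d$ be a subspace. We let $I(V)$ be the set of $j$ such that $X_j|_V$ is not in the span of $X_1|_V,\ldots,X_{j-1}|_V$. Three properties follow at once from the definition:
\begin{enumerate}
\item The $X_j$ with $j \in I(V)$ form a system of coordinates on $V$.
\item Each $X_j|_V$ is a linear combination of those $X_i|_V$ with $i \in I(V)$ and $w_i \leq w_j$.
\item If $V' \subseteq V$, then $I(V') \subseteq I(V)$.
\end{enumerate}
We set
$$\Pi(V) = \prod_{j \in I(V)} K_j, \qquad B_V = \{u \in B \mid x(u) \in V\}.$$
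We first bound the number of multiplicative relations in $B_V$.

\begin{lemma} \label{Relations}
Let $V \subseteq \bb{C}^d$ be a subspace, and let $\Gamma$ be the group of $u \in \bb{Z}^{d+1}$ with $x(u) \in V$ and $y(u) = 1$. Then $|\Gamma \cap B| \leq \Pi(V)$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma \neq 0$. If $u \in \Gamma$ and $x(u) = 0$, then \eqref{eq: Graph} gives $u_0 \Lambda = 0$. Hence $u_0 = 0$, and then $u = 0$. So $x$ embeds $\Gamma$ in $\bb{Q}^d$, and it identifies $\Gamma \otimes \bb{C}$ with a subspace $V' \subseteq V$. Let $J = I(V')$. The linear forms $u_j + \beta_j u_0$ with $j \in J$ are coordinates on $\Gamma \otimes \bb{C}$, so their exterior product is nonzero there.
\par
Expanding this product, we find that one of its terms is nonzero. Thus an element of $\Gamma$ is determined either by $(u_j)_{j \in J}$, or by the list obtained from it on replacing one fixed $u_j$ with $u_0$. Since $A_j, A_0 \geq w_j$, each of $u_j$ and $u_0$ takes at most $2H/w_j + 1 \leq 3H/w_j \leq K_j$ values on $B$. Hence $|\Gamma \cap B| \leq \Pi(V')$, which is at most $\Pi(V)$ by property (3).
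\end{proof}

We call a subspace $V$ \emph{rich} if
$$|B_V| \geq Q^{\dim V + 1}\, \Pi(V).$$
The space $\bb{C}^d$ is rich, because the choice of $H$ and \eqref{eq: Degrees} give
$$|B| \geq \frac{H^{d+1}}{A_0 \cdots A_d} \geq Q^{d+1} \frac{(2K)^d}{w_1 \cdots w_d} \geq Q^{d+1}\, \Pi(\bb{C}^d).$$
From now on $V$ denotes a rich subspace of the smallest possible dimension. We write $m = \dim V$ and $I = I(V)$.

\begin{proposition} \label{DimensionZero}
If $m = 0$, then Theorem \ref{TheoremReduced} holds.
\end{proposition}

\begin{proof}
As $|B_V| \geq Q \geq 2$, there is a nonzero $u \in B$ with $x(u) = 0$. It satisfies $1 \leq |u_0| \leq H$, and $\log y(u) = u_0 \Lambda/n \neq 0$ by \eqref{eq: Graph}. Since $h(y(u)) \leq (d+1)H$, we get from \eqref{eq: Liouville} that
$$|\Lambda| \geq H^{-1} e^{-(d+1)H} > e^{-\tau K}. \qedhere$$
\end{proof}

We may therefore assume that $m \geq 1$. Let $B^*$ be the set of $u \in \bb{Z}^{d+1}$ such that $x(u) \in V$ and $|u_j| \leq (d+1)H/A_j$ for $0 \leq j \leq d$.

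\begin{proposition} \label{FullRank}
Let $\Phi$ be a polynomial in $(X_j)_{j \in I}$ and $Y$, of degree at most $K_j$ in $X_j$ and at most $L$ in $Y$. If $\Phi(x(u),y(u)) = 0$ for all $u \in B^*$, then $\Phi = 0$.
\end{proposition}

\begin{proof}
Suppose that $\Phi \neq 0$. We identify $V$ with $\bb{C}^m$ by means of the coordinates $(X_j)_{j \in I}$, and we let $\Sigma = \{(x(u),y(u)) \mid u \in B_V\}$. A sum of $m+1$ elements of $B_V$ lies in $B^*$, so Theorem \ref{ZeroEstimate} provides a subspace $V' \subseteq V$ and a subgroup $G'$. By properties (1) and (3) we may take $J = I(V')$ there, and we obtain
\begin{equation} \label{eq: Obstruction}
|\Sigma G'/G'| \leq (d+1)!\, L\, \frac{\Pi(V)}{\Pi(V')} = \frac{Q}{2^{d+2}} \frac{\Pi(V)}{\Pi(V')}.
\end{equation}
\par
Assume first that $V' \neq V$. Then $V'$ is not rich, so $|B_{V'}| < Q^m \Pi(V')$. The left side of \eqref{eq: Obstruction} is at least the number of cosets of $x^{-1}(V')$ that meet $B_V$. By Lemma \ref{Cosets}, this number is at least
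$$\frac{|B_V|}{2^{d+1} |B_{V'}|} \geq \frac{Q}{2^{d+1}} \frac{\Pi(V)}{\Pi(V')},$$
which contradicts \eqref{eq: Obstruction}.
\par
Now assume that $V' = V$. Then $G' = V \times \{1\}$, and the left side of \eqref{eq: Obstruction} is the number of values of $y$ on $B_V$. By Lemmas \ref{Cosets} and \ref{Relations}, this number is at least
$$\frac{|B_V|}{2^{d+1} \Pi(V)} \geq \frac{Q}{2^{d+1}},$$
which again contradicts \eqref{eq: Obstruction}.
\end{proof}

\section{The interpolation determinant} \label{sec: Determinant}
We now finish the proof of Theorem \ref{TheoremReduced}. We keep the notation of Section \ref{sec: Reduction} with $m \geq 1$, and we assume for a contradiction that $|\Lambda| \leq e^{-\tau K}$.
\par
For a tuple of integers $\kappa = (\kappa_j)_{j \in I}$ with $0 \leq \kappa_j \leq K_j$, let
$$p_{\kappa}(X) = \prod_{j \in I} \binom{nX_j}{\kappa_j}.$$
The products $p_{\kappa}(X) Y^l$ with $0 \leq l \leq L$ form a basis of the space of polynomials in Proposition \ref{FullRank}. Their number is
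$$R = (L+1) \prod_{j \in I} (K_j + 1).$$
By that proposition, we can choose $R$ points $u \in B^*$ for which the square matrix
$$\mathcal{M} = \left( p_{\kappa}(x(u))\, y(u)^l \right)$$
is invertible. Here the rows are indexed by $u$ and the columns by $(\kappa,l)$.

\begin{lemma} \label{LowerBound}
We have $|\det \mathcal{M}| \geq e^{-RK}$.
\end{lemma}

\begin{proof}
Each $nx_j(u)$ is an integer, and hence so is $p_{\kappa}(x(u))$. We also have $h(y(u)) \leq (d+1)^2 H = K/L$. Thus each row becomes integral when it is multiplied by the $L$th power of the denominator of $y(u)$, and this multiplier is at most $e^K$.
\end{proof}

For the upper bound, we show that $\mathcal{M}$ is close to a matrix of small rank. Put $\nu = d \log 6n + 2d + 2$.

\begin{lemma} \label{SmallRank}
We can write $\mathcal{M} = \mathcal{M}_0 + \mathcal{M}_1$, where $\mathcal{M}_0$ has rank at most $R/2$, the entries of $\mathcal{M}_0$ are at most $e^{\nu K}$ in absolute value, and those of $\mathcal{M}_1$ are at most $e^{(\nu - \tau)K}$ in absolute value.
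\end{lemma}

\begin{proof}
Let $u \in B^*$ and $0 \leq l \leq L$. As $|\beta_j| \leq 1$, we have
\begin{equation} \label{eq: Coordinates}
|x_j(u)| \leq \frac{2(d+1)H}{\min\{A_0,A_j\}} \leq \frac{K}{L \min\{A_0,A_j\}}.
\end{equation}
In particular $|x_j(u)| \leq K_j$. Each binomial coefficient in $p_{\kappa}(x(u))$ is then at most $\binom{(n+1)K_j}{K_j} \leq (6n)^{K_j}$ in absolute value, and so
\begin{equation} \label{eq: Binomials}
|p_{\kappa}(x(u))| \leq (6n)^{dK}.
\end{equation}
Put $z_j = l\, x_j(u) \log \alpha_j$. By \eqref{eq: Coordinates} and the hypothesis on $\log \alpha_j$, we have $|z_j| \leq K e^{1-w_j} \leq K$. Consider the Taylor polynomial
$$E_j(z) = \sum_{0 \leq i \leq \tau K/w_j} \frac{z^i}{i!}.$$
Both $e^{z_j}$ and $|E_j(z_j)|$ are at most $e^K$, and
$$|e^{z_j} - E_j(z_j)| \leq e^{-\tau K} \sum_{i \geq 0} \frac{(e^{w_j}|z_j|)^i}{i!} \leq e^{(3-\tau)K}.$$
By \eqref{eq: Graph}, we have $y(u)^l = e^{l u_0 \Lambda/n} \prod_j e^{z_j}$. Since $|l u_0| \leq K$, the first factor differs from $1$ by at most $2K e^{-\tau K} \leq e^{(1-\tau)K}$. Replacing the $d+1$ factors one at a time, we get
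\begin{equation} \label{eq: Taylor}
\Big| y(u)^l - \prod_{j=1}^{d} E_j(z_j) \Big| \leq (d+1) e^{(d+2-\tau)K} \leq e^{(2d+2-\tau)K}.
\end{equation}
\par
We let the column of $\mathcal{M}_0$ indexed by $(\kappa,l)$ consist of the values at the points $x(u)$ of the polynomial
$$p_{\kappa}(X) \prod_{j=1}^{d} E_j(l X_j \log \alpha_j),$$
and we set $\mathcal{M}_1 = \mathcal{M} - \mathcal{M}_0$. The bounds on the entries follow from \eqref{eq: Binomials} and \eqref{eq: Taylor}.
\par
It remains to bound the rank. Give $X_j$ the weight $w_j$. By \eqref{eq: Degrees}, each of the polynomials above has weighted degree at most $d(\tau+2)K$. By property (2), it agrees on $V$ with a polynomial in $(X_j)_{j \in I}$ satisfying the same bound, and this polynomial has degree at most $d(\tau+2)K_j$ in $X_j$. All of our points $x(u)$ lie in $V$. Hence the rank of $\mathcal{M}_0$ is at most
$$\prod_{j \in I} \left( d(\tau+2)K_j + 1 \right) \leq \frac{L}{2} \prod_{j \in I} (K_j + 1) \leq \frac{R}{2}. \qedhere$$
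\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremReduced}]
We expand $\det(\mathcal{M}_0 + \mathcal{M}_1)$ by linearity in the columns, which gives $2^R$ determinants. Those with more than $R/2$ columns from $\mathcal{M}_0$ vanish. By Lemma \ref{SmallRank},
$$|\det \mathcal{M}| \leq 2^R R!\, e^{\nu KR} e^{-\tau KR/2}.$$
Comparing with Lemma \ref{LowerBound}, we obtain $\tau K/2 \leq (\nu + 1)K + \log 2R$. Since $R \leq (K+1)^{d+1}$, we have $\log 2R \leq (d+2)K$. Hence
$$\tau \leq 2(\nu + d + 3) = 2d \log 6n + 6d + 10,$$
contrary to the choice of $\tau$. This proves Theorem \ref{TheoremReduced}, and with it Theorem \ref{LinearForms}.
\end{proof}

\section{The one-base case} \label{sec: OneBase}
We prove Theorems \ref{IntroTheorem2} and \ref{IntroTheorem3} in this section. Let $f$ be an expansion of $N$ in base $b$, of degree $n$. We write
$$f = \sum_{i=1}^{k} f_i X^{n - g_i}, \qquad 0 = g_1 < g_2 < \cdots < g_k \leq n,$$
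with all $f_i \neq 0$, and we put $D = \max |f_i|$. Note that $f_1 > 0$. We let
$$N_i = f_1 b^{n-g_1} + \cdots + f_i b^{n - g_i}$$
be the $i$th truncation of $N$, so that $N_1 = f_1 b^n$ and $N_k = N$.

\begin{lemma} \label{Truncations}
Every $N_j$ is positive and satisfies $h(N_j/b^n) \leq g_j \log b + \log 2D$. For $1 \leq i < j \leq k$, we have
$$h(N_j/N_i) \leq g_j \log b + \log 2D \quad \text{and} \quad 0 < |\log(N_j/N_i)| \leq \min\{2,\, 4D b^{-g_{i+1}}\}.$$
\end{lemma}

\begin{proof}
Every ratio $N_j/N_1$ lies in $[1,2)$ if the coefficients lie in $[0,b)$, and in $(1/2,3/2)$ if they lie in $(-b/2,b/2)$. Hence $N_i$, $N_j$ and $b^n$ are positive multiples of $b^{n-g_j}$ that are less than $2Db^n$. This gives both height bounds.
\par
As $b \nmid f_j$, we have $N_j \neq N_i$. Summing a geometric series gives $|N_j - N_i| \leq 2D b^{-g_{i+1}} N_1$. On $[1/2,2]$, the logarithm is $2$-Lipschitz and varies by less than $2$, which gives the last bound.
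\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroTheorem2}]
Put $\delta = \log 8D$ and $\mu = \log 8P$, which both exceed $2$. Write $N = p_1^{m_1} \cdots p_s^{m_s}$ with $2 \leq p_j \leq P$, and $m_j = q_j n + r_j$ with $0 \leq r_j < n$. Let
$$\alpha_0 = b\, p_1^{-q_1} \cdots p_s^{-q_s}.$$
Since $\prod p_j^{q_j} \leq N^{1/n} < b^2$, we have $h(\alpha_0) \leq 2 \log b$. For $1 \leq i < k$, consider
$$\Lambda = \log(N_i/N) = n \log \alpha_0 - \sum_{j=1}^{s} r_j \log p_j + \log f_1 + \log(N_i/N_1).$$
As $4D \leq b^3$, Lemma \ref{Truncations} gives $0 < |\Lambda| \leq b^{3 - g_{i+1}}$.
\par
We apply Theorem \ref{LinearForms} with $d = s+2$ and $A_0 = 2\mu \log b$. Let $w = \max\{1, \log b - \delta\}$. We take the pairs $(A_j,w_j)$ to be
$$(\mu,1) \text{ for each } p_j, \qquad (\delta,1) \text{ for } f_1, \qquad \left((2g_i+1)w\delta,\, w\right) \text{ for } N_i/N_1.$$
The hypotheses hold for $p_j$ and $f_1$ because $A_0 \geq \max\{\mu, 2\log b\}$. For $N_i/N_1$, we note that $w \leq A_0$ and $\log b \leq w + \delta \leq 2w\delta$. Lemma \ref{Truncations} then gives $h(N_i/N_1) \leq (2g_i+1)w\delta$ and $|\log(N_i/N_1)| \leq 2e^{1-w}$, as required.
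\par
Setting
$$Z = \left(2(s+2)\log 3n\right)^{c_6 (s+2)^2} \mu^{s+1} \delta^2,$$
we obtain
$$(g_{i+1} - 3) \log b \leq 2Z (2g_i + 1) \log b.$$
The factor $\log b$ cancels, and so $2g_{i+1} + 1 \leq 11 Z (2g_i + 1)$. We have $g_1 = 0$, and $g_k = n$ because $f(0) \neq 0$. Hence $2n + 1 \leq (11Z)^{k-1}$. With $M = c_6 k(s+2)^2$, it follows that
$$3n \leq (11Z)^k = \left(11 \mu^{s+1} \delta^2\right)^k (2s+4)^M (\log 3n)^M.$$
Lemma \ref{RemoveLog} now gives $n \leq (2ks)^{O(ks^2)} \mu^{2k(s+1)} \delta^{4k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroTheorem3}]
Let $b$ be the base, $n$ the degree of $f$, and $M = \max\{\sigma,P\}$. Since $k, D \leq \sigma$ and $s \leq P$, Theorem \ref{IntroTheorem2} gives
\begin{equation} \label{eq: DegreeBound}
\log n \ll \sigma s^2 \log(\sigma P).
\end{equation}
\par
We next bound $b$. If $\theta$ is a root of $f$, then $f_1\theta$ is an algebraic integer, and $|f_1 \theta| \leq \sigma$ by Cauchy's bound. Choose distinct roots $\theta_1,\theta_2$ and let $F = \bb{Q}(\theta_1,\theta_2)$, which has degree $m \leq n^2$. This field has a basis made of algebraic integers $(f_1\theta_1)^i (f_1\theta_2)^j$ with $0 \leq i,j < n$. By Hadamard's inequality, $|\Delta_F| \leq (m \sigma^{4n})^m$.
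\par
The product of the algebraic integers $f_1(b - \theta)$, taken over all roots with multiplicity, is $f_1^{n-1} N$. This integer has no prime factor greater than $M$. We may thus apply Theorem \ref{UnitEquation} to
$$x = f_1(b - \theta_1), \qquad y = -f_1(b - \theta_2), \qquad \eta = f_1(\theta_2 - \theta_1).$$
Here $h(\eta) \leq \log 2\sigma$, and $\log b \leq h(x + f_1\theta_1) \leq h(x) + \log 2\sigma$. As $N < b^{n+1}$, we get
$$\log\log N \leq (2nM)^{O(1)}.$$
Taking logarithms and using \eqref{eq: DegreeBound} proves the first inequality of the theorem. The second follows from it, since $s \ll M/\log M$ by Chebyshev's estimate.
\end{proof}

\section{The two-base case} \label{sec: TwoBases}
We finally prove Theorem \ref{IntroTheorem4}. The truncation of $N$ in base $a$ may have height comparable to $\log b$ without being very close to its leading term. For this reason we split each truncation into one factor for every nonzero digit, and we give each factor its own weight. The linear form may also vanish here, and the next lemma handles that possibility.

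\begin{lemma} \label{Independent}
Let $a,b \geq 2$ be multiplicatively independent integers. Then for all integers $n,m \geq 0$, we have $n \leq 5\, h(b^n/a^m) \log a$.
\end{lemma}

\begin{proof}
There are primes $p,p'$ for which the homomorphism
$$\psi(x) = v_p(x)\, v_{p'}(a) - v_{p'}(x)\, v_p(a)$$
from $\bb{Q}^*$ to $\bb{Z}$ satisfies $\psi(b) \neq 0$. As $\psi(a) = 0$, we get $n \leq |\psi(b^n/a^m)|$. It remains to note that $|\psi(x)| \leq 2h(x) \log a/(\log 2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroTheorem4}]
We may assume that $n \geq 1$. We use the notation $f_i, g_i, N_i$ of Section \ref{sec: OneBase} for the expansion in base $b$, and $f_i', g_i', N_i'$ for the expansion in base $a$. Let $m$ be the degree of the latter, and write $m = qn + r$ with $0 \leq r < n$. We put
$$\alpha_0 = b/a^q, \qquad \lambda = \log 8a, \qquad \delta = \log 8D, \qquad t_0 = h(\alpha_0) + \lambda + \delta,$$
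and
$$Z = \left(2(k+1) \log 3n\right)^{c_6 (k+1)^2}, \qquad T = 2Z (3\lambda\delta)^k.$$
\par
Call $g_i \log b$ the depth of the digit $f_i$, and $g_i' \log a$ the depth of $f_i'$. Exactly $k-2$ digits have positive depth. Hence there is a number $t = t_0 T^{\ell}$ with $0 \leq \ell \leq k-2$ such that no depth lies in $(t,tT]$. Let $N_i$ and $N_{i'}'$ be the truncations that keep the digits of depth at most $t$, and set $\Lambda = \log(N_i/N_{i'}')$. Comparing both truncations with $N$ by Lemma \ref{Truncations}, we obtain
\begin{equation} \label{eq: TwoBases}
|\Lambda| \leq (4D + 4a) e^{-tT} \leq e^{-t(T-1)}.
\end{equation}
\par
We claim that $\Lambda = 0$. Indeed, we have
$$\Lambda = n \log \alpha_0 - r \log a + \log f_1 - \log f_1' + \sum_{j=2}^{i} \log \frac{N_j}{N_{j-1}} - \sum_{j=2}^{i'} \log \frac{N_j'}{N_{j-1}'},$$
which has at most $k+1$ terms after the first. If $\Lambda \neq 0$, we apply Theorem \ref{LinearForms} with $A_0 = t$. To $a$ and $f_1'$ we assign the pair $(\lambda,1)$, and to $f_1$ the pair $(\delta,1)$. To $N_j/N_{j-1}$ we assign $(3\delta w, w)$, where $w = \max\{1, g_j \log b - \delta\} \leq t$. This is allowed, since Lemma \ref{Truncations} gives
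$$h(N_j/N_{j-1}) \leq w + 2\delta \leq 3\delta w \quad \text{and} \quad |\log(N_j/N_{j-1})| \leq 2e^{1-w}.$$
We treat $N_j'/N_{j-1}'$ in the same way, with $a$ and $\lambda$ in place of $b$ and $\delta$. The product of the ratios $A_j/w_j$ is at most $\lambda^2 \delta (3\lambda\delta)^{k-2} \leq (3\lambda\delta)^k$. We conclude that $\log|\Lambda| \geq -tT/2$, which contradicts \eqref{eq: TwoBases} as $T > 2$. This proves the claim.
\par
We now know that $N_i = N_{i'}'$. Put $\eta = h(b^n/a^m)$. By Lemma \ref{Truncations},
$$\eta \leq h(N_i/b^n) + h(N_{i'}'/a^m) \leq 2t + \delta + \lambda \leq 3t \leq 3t_0 T^{k-2}.$$
On the other hand, $b^n/a^m = \alpha_0^n a^{-r}$ gives $n h(\alpha_0) \leq \eta + n\lambda$, while Lemma \ref{Independent} gives $n \leq 5\eta\lambda$. Hence
$$n t_0 \leq \eta + n(2\lambda + \delta) \leq 16 \eta \lambda^2 \delta.$$
Combining the last two displays and cancelling $t_0$, we get
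$$3n \leq 144 \lambda^2 \delta\, T^{k-2} \leq T^k = 2^k (3\lambda\delta)^{k^2} (2k+2)^M (\log 3n)^M,$$
where $M = c_6 k(k+1)^2$. By Lemma \ref{RemoveLog}, we have $n \leq (2k)^{O(k^3)} (\lambda\delta)^{2k^2}$, which completes the proof.
\end{proof}

\end{document}
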